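\documentclass[11pt,fleqn]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\def\bk{\boldsymbol{k}}
\def\be{\boldsymbol{e}}
\def\bz{\boldsymbol{z}}
\def\bX{\boldsymbol{X}}
\def\calO{\mathcal{O}}
\def\ii{\mathrm{i}}
\def\Im{\mathrm{Im}\,}

\title{D-finiteness of the occupation measures of a multidimensional nearest-neighbor random walk in a union of orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nearest-neighbor random walk on $\mathbb{Z}^d$, with arbitrary positive step probabilities, that is killed when it leaves a connected cone made up of orthants. Our aim is to decide when the generating function of its occupation measure, with variables for position and time, is D-finite. We prove that this happens if and only if the cone is a product of cones of dimension one and two. The criterion holds in every dimension and for every starting point. In particular, the generating function of the simple random walk avoiding an octant is not D-finite, which confirms a conjecture of Mustapha. The proof shows that a singularity created at a reentrant edge of the cone passes from edge to edge and produces infinitely many branch lines. It needs no arithmetic information on the critical exponent.

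\smallskip
{\it Key words}: random walk in a cone, occupation measure, generating function, quasi-birth-and-death process, analytic continuation, D-finite function
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\{\bX_n\}$ be a random walk on $\mathbb{Z}^d$ whose steps are the unit vectors $\pm\be_i$, $1\le i\le d$, taken with probabilities $p_i^\pm>0$. Let $\calO$ be a nonempty set of vertices of the cube $\{-1,1\}^d$ that is connected through edges of the cube. Each $o\in\calO$ labels the closed orthant $\{x; o_ix_i\ge0 \mbox{ for all } i\}$. We denote by $\mathbb{S}$ the set of lattice points in the interior of the union of these orthants, i.e.,
\[
\mathbb{S}=\{\bk\in\mathbb{Z}^d;\ \mbox{every $o$ with $o_ik_i\ge 0$ for all $i$ belongs to $\calO$}\}.
\]
Let $\tau=\inf\{n\ge0;\bX_n\notin\mathbb{S}\}$, and let the law $\nu$ of $\bX_0$ have finite support in $\mathbb{S}$. Define
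\[
q_n(\bk)=\mathbb{P}(\bX_n=\bk,\ \tau>n),\qquad
\Phi(\bz;t)=\sum_{n\ge0}\sum_{\bk\in\mathbb{S}}q_n(\bk)\,\bz^{\bk}t^n .
\]
The measure $\sum_n q_n$ is the occupation measure, and $\Phi$ is its complete generating function. We say that $\Phi$ is \textit{D-finite} if its partial derivatives span a finite-dimensional space over $\mathbb{C}(\bz,t)$. This is the usual test for a closed form: algebraic functions, and the expressions produced by the reflection principle, are D-finite.

For a single orthant, Ozawa \cite{Ozawa} obtained the decay rates of the occupation measures and the convergence domain of their generating functions, for general skip-free steps and Markov modulation. In two dimensions, finer information comes from continuing such functions beyond that domain and, when possible, computing them \cite{FIM}. We ask how far such computations can go in higher dimensions, when the stopping rule is any rule of the above form.

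For our walk in one orthant, $\Phi$ is D-finite by the reflection principle \cite{GZ}. That principle does not solve the three-quadrant plane. Nevertheless, Bousquet-M\'elou \cite{BM} proved D-finiteness there for the simple walk started at the corner; see also \cite{Budd,EP}. In three dimensions, many octant models have been proved D-finite \cite{BBKM}, and the associated groups have been studied in all dimensions \cite{EHR}. The non-D-finite three-dimensional examples of \cite{BPRT} follow the method of \cite{BRS}: the critical exponent is given by a Dirichlet eigenvalue \cite{DW}, and one shows that it is irrational. For the complement of an octant, this eigenvalue is known only numerically. The simple walk in that cone was conjectured to have a non-D-finite generating function; see \cite[Sect.~4]{Mustapha} and \cite[Sect.~1]{BPRT}.

We call a set of three vertices of a square an \textit{elbow}; it corresponds to a three-quadrant plane. We say that $\calO$ \textit{splits} if, after a permutation of the coordinates, it is a Cartesian product of elbows and subsets of $\{-1,1\}$. In the following sections we prove that, for every $d$, all $p_i^\pm$ and every $\nu$,
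\[
\mbox{$\Phi$ is D-finite}\quad\Longleftrightarrow\quad\mbox{$\calO$ splits.}
\]
Thus every solvable cone is a product of lines, half-lines and three-quadrant planes.

To prove this, we fold the walk into an absorbing quasi-birth-and-death (QBD) process whose phase is the current orthant, and we follow the monodromy of its boundary functions. Disproving D-finiteness through infinitely many singularities is a known strategy in two dimensions \cite{KR}. The functions $P$ of Sect.~\ref{sec:QBD} are vector analogues of Tutte's invariants \cite{BBR}. The picture of a wave diffracted from edge to edge is that of Keller \cite{Keller}, and two-variable analytic continuation has been used for diffraction by a quarter-plane in \cite{AS}. The new ingredient is the recursion \eqref{eq:recursion}, which lets us prove that successive diffractions never cancel.

Section~\ref{sec:cont} contains two lemmas on monodromy, and Sect.~\ref{sec:prelim} describes the geometry of $\calO$. In Sect.~\ref{sec:QBD} we derive a functional equation and continue its solution. The classification and an example are given in Sect.~\ref{sec:main}, and Sect.~\ref{sec:concluding} states what remains open. The appendices treat the reduction to $d=3$ and the three-quadrant plane.

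\bigskip
\textit{Facts on D-finite functions.}\quad
We use the following standard facts \cite{Lipshitz88,Lipshitz89}.
\begin{itemize}
\item[(D1)] Algebraic series are D-finite. D-finiteness is preserved by sums, products, algebraic substitutions and Hadamard products. Hence it is preserved by restricting the exponents through linear inequalities.
\item[(D2)] It is preserved when a variable is specialized, formally or by a locally uniform limit. (Divide each differential equation by the largest possible power of the vanishing factor.)
\item[(D3)] A D-finite germ can be continued along every path that avoids a certain algebraic hypersurface.
\end{itemize}

\section{Continuation outside an algebraic curve and its properties} \label{sec:cont}

This section does not involve the random walk. Let $\mathbb{V}=\{v\in\mathbb{C}^3; v_1+v_2+v_3=0\}$. We write $a,b,c$ for the three coordinates in an arbitrary order, and we also use these letters as indices. A \textit{$c$-fiber} is a line in $\mathbb{V}$ on which $c$ is constant.

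Let $\Sigma\subset\mathbb{V}$ be an algebraic curve. We consider holomorphic germs on $\mathbb{V}$ that can be continued along every path in $\mathbb{V}\setminus\Sigma$. They are always germs in two variables, even when we continue them inside a fiber. A branch is \textit{regular} at a point if it is single-valued on $U\setminus\Sigma$ for a small ball $U$ around that point. Thus poles are allowed, and only monodromy matters. Since $U\setminus\Sigma$ is connected, regular branches obey the identity theorem. A value of $c$ is \textit{ordinary} if, over a neighborhood of it, $\Sigma$ is an unramified covering of the $c$-plane. All but finitely many values are ordinary.

\begin{lemma} \label{le:transport}
Let $c$ move along a path of ordinary values.
\begin{itemize}
\item[(i)] A branch that is regular at a point of $\Sigma$ in the fiber stays regular at that point as it moves.
\item[(ii)] Let a domain in the fiber move continuously. Assume that its boundary consists of curves avoiding $\Sigma$ and of punctures moving along $\Sigma$. A function that is regular on a covering space of the domain stays regular on it.
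\end{itemize}
\end{lemma}
\begin{proof}
The points of $\Sigma$ in the fiber move continuously and never collide. Hence there is an isotopy of the fibers that preserves $\Sigma$ and, in case (ii), the domain. It carries small loops around points of $\Sigma$ to such loops, and continuation along one is trivial if and only if it is trivial along the other.
\end{proof}

For $p\in\mathbb{V}$, let $\Sigma_p$ be the union of the three lines $\{v_i=p_i\}$. A germ near $p$ is \textit{tame} if it continues regularly along all paths near $p$ that avoid $\Sigma_p$. Let $D$ be a small disc $|b-p_b|\le\rho$ in a $c$-fiber with $0<|c-p_c|\ll\rho$.

\begin{lemma} \label{le:triple}
\begin{itemize}
\item[(i)] A germ that continues regularly along all paths in $D\setminus\Sigma_p$ is tame.
\item[(ii)] Let $f$ be a tame germ at a point of $\partial D$. Assume that $f$ is unchanged when $c$ turns around $p_c$ with $b$ fixed. Let $f^\circ$ be its continuation once around $\partial D$, in either direction. Then $f^\circ$ is the image of $f$ under a central element of the local fundamental group of $\mathbb{V}\setminus\Sigma_p$. In particular, if $f$ is regular at the end of a path in $D$, so is $f^\circ$.
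\end{itemize}
\end{lemma}
\begin{proof}
(i) Near $p$, the complements of $\Sigma\cup\Sigma_p$ and of $\Sigma_p$ are both fibered over a punctured disc in $c$. The kernel of the map between their fundamental groups is therefore generated by the loops in $D$ around the points of $\Sigma\setminus\Sigma_p$. This normal subgroup fixes the germ, and hence it fixes all its local continuations.

(ii) The product of the turn of $c$ and the loop $\partial D$ is the rotation $v-p\mapsto e^{\ii\theta}(v-p)$, $0\le\theta\le2\pi$. It is central because these rotations preserve $\Sigma_p$.
\end{proof}

Given a line and a point of it that lies on no other component of $\Sigma$, we denote by $\delta f$ the change of $f$ along a small loop around the line. We call it the \textit{variation} of $f$. It is zero if the line is not contained in $\Sigma$.

\section{Unions of orthants: preliminaries} \label{sec:prelim}

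A \textit{section} of $\calO$ is its intersection with a face of the cube. We write $o^i$ for the vertex obtained from $o$ by changing the $i$-th sign.

\begin{proposition} \label{pr:sections}
If $\calO$ does not split, then some two-dimensional section is an elbow, and some three-dimensional section has a connected component that does not split.
\end{proposition}
\begin{proof}
If no two-dimensional section is an elbow, the set $\{i; o^i\in\calO\}$ is the same at adjacent vertices of $\calO$. Then $\calO$ is a subcube, and it splits.

Now assume that all components of three-dimensional sections split, and let $E\times\{y\}$ be a two-dimensional section that is an elbow. Suppose one of its vertices has a neighbor in a third direction $i$. The corresponding component splits, so the section at $y^i$ is again $E$. By connectedness, $\calO=E\times\calO'$. The set $\calO'$ satisfies the same assumption, so $\calO$ splits by induction on $d$.
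\end{proof}

Let $H=\mathbb{C}^{\calO}$, with the standard inner product. Define orthogonal involutions of $H$ by
\[
(\sigma_ih)(o)=\begin{cases}-h(o^i),& o^i\in\calO,\\ h(o),& o^i\notin\calO.\end{cases}
\]
The \textit{edge vector} of an edge $\{o,o^i\}\subset\calO$ is its indicator function. The $(-1)$-eigenspace $H_i$ of $\sigma_i$ is spanned by the edge vectors in direction $i$.

Let $d=3$. Denote by $H^c$ the range of $\sigma_a\sigma_b-\sigma_b\sigma_a$ and by $\Pi_c$ the orthogonal projection onto it. The maps $\sigma_a$ and $\sigma_b$ act separately on the two sections $o_c=\pm1$, and they commute on a section that is not an elbow. On an elbow, they are the reflections along its two edge vectors, which form an angle $\pi/3$. Hence $H^c$ is the sum of at most two irreducible planes, each spanned by the edge vectors of an elbow. The projection $\Pi_c$ commutes with $\sigma_a$ and $\sigma_b$. Their commutator is invertible on $H^c$ and zero on its orthogonal complement, and
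\begin{equation}
(\sigma_a\sigma_b)^3=I\quad\mbox{on } H^c. \label{eq:order3}
\end{equation}

\begin{proposition} \label{pr:coupling}
Let $d=3$ and assume that $\calO$ does not split. If $V\subset H^c$ is a nonzero subspace invariant under $\sigma_a$ and $\sigma_b$, then $\Pi_aV\ne0$ or $\Pi_bV\ne0$.
\end{proposition}
\begin{proof}
Suppose not. Then $\sigma_c$ commutes with $\sigma_a$ and $\sigma_b$ on $V$. The spaces $(I\pm\sigma_c)V$ are therefore invariant subspaces of $H^c$, and we may assume that $\sigma_c=\pm I$ on $V$. Let $E$ and $E'$ be the two sections $o_c=\pm1$, regarded as subsets of one square, with $V$ nonzero on $E$. Then $E$ is an elbow, and $V$ projects onto the span of its edge vectors. In particular, no coordinate in $E$ vanishes on all of $V$.

Since $\calO$ is connected and does not split, $E\cap E'\ne\emptyset$ and $E'\ne E$. At a common vertex, the two values of $h\in V$ agree up to sign. So $V$ is nonzero on $E'$, and $E'$ is an elbow too. Let $y'$ be the vertex of $E\setminus E'$. If $\sigma_c=-I$ on $V$, every $h\in V$ vanishes at $y'$, a contradiction.

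If $\sigma_c=I$ on $V$, the two values at a common vertex are opposite. Let $y\in E\cap E'$ be a neighbor of $y'$, in direction $i$, and write $h(y),h(y')$ for the values on $E$. The two values of $\sigma_ih$ at $y$ are $-h(y')$ and $-h(y)$. Hence $h(y)+h(y')=0$ for all $h\in V$. Thus $V$ is orthogonal to an edge vector of $E$, again a contradiction.
\end{proof}

\section{QBD representation for the killed walk} \label{sec:QBD}

\subsection{Functional equation}

Multiplying $q_n(\bk)$ by $\prod_i(p_i^-/p_i^+)^{k_i/2}$ only rescales the variables and changes $\nu$. We therefore assume that both steps $\pm\be_i$ have the same weight $w_i>0$. Neither the weights nor $\nu$ need be normalized. Put
\[
g=\sum_{n\ge0}t^{n+1}q_n,\qquad K(\bz)=\frac1t-\sum_iw_i(z_i+z_i^{-1}),\qquad t_0=\frac{1}{2\sum_iw_i}.
\]
For $0<t<t_0$, the function $g$ decays exponentially. For $d=3$ and $t=t_0$, it is bounded and tends to zero at infinity, because it is dominated by a Green function of the free symmetric walk.

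We take $(|X_{1,n}|,\dots,|X_{d,n}|)$ as the level and the orthant as the phase, identifying the phases that describe the same point. Accordingly, for a function $f$ on $\mathbb{Z}^d$, we define an $H$-valued series $\hat f$ by
\[
\hat f(\bz)(o)=\sum_{\bk\in\mathbb{Z}_+^d}2^{-\#\{i;\,k_i=0\}}f(o\bullet\bk)\,\bz^{\bk},\qquad o\bullet\bk=(o_1k_1,\dots,o_dk_d).
\]
Let $\hat g_{i,m}$ be the same transform of $g$ in the variables other than $z_i$, with $k_i$ fixed at $m$.

\begin{proposition} \label{pr:FE}
We have
\begin{equation}
K\hat g=\hat\nu-\sum_iR_i,\qquad R_i=R_i^++(z_i^{-1}-z_i)R_i^-, \label{eq:FE}
\end{equation}
where $R_i^\pm$ are power series with bounded coefficients that do not involve $z_i$. They satisfy $\sigma_iR_i^\pm=\pm R_i^\pm$ and $R_i^-=\frac12w_i\hat g_{i,0}$.
\end{proposition}
\begin{proof}
On $\mathbb{Z}^d$ we have $t^{-1}g-\sum_iw_i(g(\cdot+\be_i)+g(\cdot-\be_i))=\nu-\eta$, where $\eta$ vanishes on $\mathbb{S}$. Taking transforms gives
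\[
K\hat g=\hat\nu-\hat\eta-\sum_i\frac{w_i}{2}\bigl((z_i^{-1}-z_i)\hat g_{i,0}+\hat g_{i,1}-\hat g_{i,-1}\bigr).
\]
Here $\hat g_{i,0}$ takes values in $H_i$, and $\hat g_{i,1}-\hat g_{i,-1}$ takes values in $H_i^\perp$.

Fix $\bk\in\mathbb{Z}_+^d$ and let $J=\{i;k_i=0\}$. The vectors of $\bigcap_{i\in J}H_i$ are supported on those faces with directions $J$ that lie entirely in $\calO$, and there $\eta(o\bullet\bk)=0$. So the coefficient of $\bz^{\bk}$ in $\hat\eta$ belongs to $\sum_{i\in J}H_i^\perp$. We distribute it among the $R_i^+$, $i\in J$, by linear maps that depend only on $J$.
\end{proof}

From here to the end of Sect.~\ref{sec:propagation}, we take $d=3$ and $t=t_0$. Put $v_i=w_i(2-z_i-z_i^{-1})$ and $\ell_i=4w_i$. Then $K=v_1+v_2+v_3$, so $K=0$ means $v\in\mathbb{V}$. The circle $|z_i|=1$ corresponds to $v_i\in[0,\ell_i]$. Let $z_c^*>1$ correspond to $c=-\ell_a-\ell_b$.

\begin{proposition} \label{pr:principal}
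The series $\hat g$ and $R_i^\pm$ extend holomorphically to the set
\begin{equation}
|z_a|<1,\quad |z_b|<1,\quad z_c\notin[1,z_c^*]. \label{eq:principal}
\end{equation}
For fixed $z_a,z_b$, they are bounded near $z_c=1$ by a negative power of $|\Im z_c|$.
\end{proposition}
\begin{proof}
Consider one of the half-spaces $\pm k_c\ge1$. Let $L$ be the weighted adjacency matrix of the cross-section of $\mathbb{S}$ there. Let $g_n$ and $\nu_n$ be the restrictions of $g$ and $\nu$ to that cross-section at $k_c=\pm n$. With $\lambda=2w_a+2w_b$, we have
\[
(c+\lambda-L)\sum_{n\ge1}g_nz_c^n=\sum_{n\ge1}\nu_nz_c^n+w_c(z_cg_0-g_1).
\]
The matrix $L/\lambda$ is symmetric, with norm at most one on $\ell^2$. So is its Chebyshev polynomial $T_n(L/\lambda)$, which has at most $(2n+1)^2$ nonzero entries in each row. Its norm on $\ell^\infty$ is therefore at most $2n+1$. For $|\zeta|<1$,
\[
\Bigl(\frac{\zeta+\zeta^{-1}}2-\frac L\lambda\Bigr)^{-1}=\frac{2}{\zeta^{-1}-\zeta}\sum_{n\in\mathbb{Z}}\zeta^{|n|}T_{|n|}(L/\lambda).
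\]
Hence $(c+\lambda-L)^{-1}$ is holomorphic on $\ell^\infty$ for $c\notin[-\ell_a-\ell_b,0]$, and it grows at most like a negative power of the distance to this interval. Near $z_c=1$, that distance is at least a constant times $|\Im z_c|^2$. This proves the claim for $\hat g$. For $n\ge1$, the coefficient of $z_c^n$ in $R_a^\pm$ or $R_b^\pm$ is a fixed bounded linear function of the two vectors $g_n$, so the claim follows for these series as well.
\end{proof}

We regard the $R_i$ as multivalued functions on $\mathbb{V}$. A germ of $R_a$ is \textit{principal} if one of $z_b,z_c$ lies in the open unit disc and the other lies outside its interval $[1,z^*]$. Laurent polynomials in $\bz$ also count as principal germs, and $\equiv$ denotes equality up to such a polynomial. We work under the following assumption, which we shall refute when $\calO$ does not split.

\begin{assumption} \label{as:curve}
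There is an algebraic curve $\Sigma\subset\mathbb{V}$, containing the lines $v_i=0$ and $v_i=\ell_i$, such that the principal germs can be continued along every path in $\mathbb{V}\setminus\Sigma$.
\end{assumption}

By (D1)--(D3), the assumption holds if $\Phi$ is D-finite, or even if only $\hat g$ at $t=t_0$ is D-finite.

\subsection{Continuation around the origin}

We lift each coordinate to the Riemann surface of the logarithm and put $z_a=\exp(2\ii\arcsin\sqrt{a/\ell_a})$. Then $|z_a|<1$ for $0<\arg a<2\pi$, and $a\mapsto e^{2\pi\ii}a$ inverts $z_a$. We write $R(b,c;a)=R(c,b;a)$ for $R_a$. By \eqref{eq:FE},
\begin{align}
&R(b,c;e^{2\pi\ii}a)=\sigma_aR(b,c;a), \label{eq:F1}\\
&R(b,c;a)+R(c,a;b)+R(a,b;c)=\hat\nu. \label{eq:F2}
\end{align}
The second identity holds on the part of $K=0$ given by \eqref{eq:principal}. By regularity of $R(b,c;\cdot)$ we mean regularity of $R_a^\pm$.

\begin{lemma} \label{le:local}
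For some $r>0$, $R(b,c;\cdot)$ continues regularly to the set $0<|b|,|c|<r$, $|\arg b-\arg c|<3\pi$. Identity \eqref{eq:F2} holds for small $b,c$ with $\pi<\arg b-\arg c<3\pi$ and $a=e^{\pi\ii}(c+e^{-2\pi\ii}b)$, where the argument of the sum lies between those of its terms.
\end{lemma}
\begin{proof}
Take a ratio $y=b/c$ with $|\arg y|<2\pi$, and a small disc $U$ around it whose boundary contains no slope of a tangent to $\Sigma$ at the origin. For suitable $\arg c$, the disc $b\in cU$ lies in the region $\arg b,\arg c\in(0,2\pi)$. For small $|c|$, its boundary avoids $\Sigma$. By Lemma~\ref{le:transport}, $R(b,c;\cdot)$ is regular on it for every $\arg c$. This handles any compact set of such ratios.

Next consider the annulus $M|c|<|b|<r_0$. We choose $M$ large and $r_0$ small, in such a way that its boundary avoids $\Sigma$ for all small $c\ne0$. Put $a=e^{\pm\pi\ii}(b+c)$, where $\arg(b+c)$ is close to $\arg b$. By the first step, $R(a,b;\cdot)$ is regular for every $\arg b$. Fix $\arg c=\pi$ and use \eqref{eq:F2} with the two signs alternately. This continues $R(b,c;\cdot)$ and $R(c,a;\cdot)$ regularly to the universal cover of the annulus. By Lemma~\ref{le:transport}, they are regular there for every $\arg c$, and both versions of \eqref{eq:F2} persist.

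Exchanging $b$ and $c$, we obtain regularity for $|\arg b-\arg c|<2\pi$. For the triples in the statement with $\arg b-\arg c<2\pi$, identity \eqref{eq:F2} follows by rotating them until all three arguments lie in $(0,2\pi)$. For all the stated triples, $\arg a-\arg c$ and $\arg b-\arg a$ lie in $(0,2\pi)$. So \eqref{eq:F2} provides the remaining continuation, after $r$ is decreased.
\end{proof}

Define
\[
P(a,b;c)=R(b,e^{4\pi\ii}c;a)-R(b,c;a).
\]
The \textit{cut} of a $c$-fiber is the open segment between the points $b=0$ and $a=0$. Let $F_c$ be the fiber opened along the cut, with both banks attached, and with the four points $b=0$, $a=0$, $b=\ell_b$, $a=\ell_a$ removed. We consider the following condition on a lift $c$.
\begin{itemize}
\item[(P)] $P(\cdot,\cdot;c)$ continues regularly along every path in $F_c$. Its branches at a point differ by factors from the group generated by $\sigma_a$ and $\sigma_b$. On a suitable branch, simple loops around $a=\ell_a$ and $b=\ell_b$ act as $\sigma_a$ and $\sigma_b$.
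\end{itemize}

\begin{lemma} \label{le:Psmall}
Condition (P) holds for all small $c$, whatever their argument, and $P(a,b;c)=-P(b,a;c)$.
\end{lemma}
\begin{proof}
Neither $\hat\nu$ nor $R(a,b;c)$ changes under $c\mapsto e^{4\pi\ii}c$. So \eqref{eq:F2} gives the antisymmetry on the annulus of the previous proof.

Let $\arg c=-\pi$. Both terms of $P$ are then limits of principal germs. By Lemma~\ref{le:transport}(i), $P=P^++(z_a^{-1}-z_a)P^-$, where $P^\pm$ are regular for all $b\notin[0,\ell_b]$ and $\sigma_aP^\pm=\pm P^\pm$. So $P$ is regular on the part $|z_a|,|z_b|<1$ of the fiber, and it continues across the segment $|c|<a<\ell_a$ as $\sigma_aP$. By antisymmetry, it continues across $|c|<b<\ell_b$ as $\sigma_bP$. This proves (P) in the region $|b|>M|c|$, and Lemma~\ref{le:transport} extends it there to every $\arg c$.

In the remaining disc, Lemma~\ref{le:local} shows that $P(a,b;c)$ is regular for $\pi<\arg b-\arg c<3\pi$. Likewise, $P(b,a;c)$ is regular for $\pi<\arg a-\arg c<3\pi$. These two sets cover the disc outside the closed cut. Regularity on the banks follows from \eqref{eq:BX} below, whose derivation uses only Lemma~\ref{le:local}.
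\end{proof}

A \textit{frame} of a point of $\mathbb{V}$ is a sequence $(u_j)_{j\in\mathbb{Z}}$ such that $u_0,u_1,u_2$ are lifts of its three coordinates,
\[
u_{j+3}=e^{2\pi\ii}u_j\quad\mbox{and}\quad 0\le\arg u_{j+1}-\arg u_j\le\pi.
\]
The inequalities are strict when the coordinates do not lie on one real line through $0$. The \textit{type} of $j$ is the coordinate under $u_j$, and $s_j$ denotes the corresponding involution $\sigma$. Near the origin, put
\[
B_j=R(u_j,u_{j+1};u_{j+2}),\quad C_j=R(u_j,u_{j+2};u_{j+4}),\quad P_j=P(u_{j+4},u_{j+2};u_j).
\]
By Lemma~\ref{le:local}, $B_j$ and $C_j$ are regular, also at frames where an equality holds. Apply \eqref{eq:F2} to $(u_j,u_{j+1},u_{j+2})$ and to $(u_{j+2},u_{j+4},u_{j+6})$. With \eqref{eq:F1}, this gives
\begin{equation}
B_j+s_jB_{j+1}+s_{j+1}C_j\equiv0,\qquad P_j\equiv-C_j-C_{j+2}-C_{j+4}. \label{eq:BX}
\end{equation}

The cut of the $u_j$-fiber is given by $\arg u_{j+1}=\arg u_{j+2}$. Crossing it exchanges $u_{j+1+3k}$ and $u_{j+2+3k}$ for all $k$. Let $\bar P_j$ be the function $P_j$ of the new frame, that is, the branch on the other bank. In the new frame, $C_j$, $C_{j+2}$ and $C_{j+4}$ become
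\[
s_{j+2}B_j,\qquad s_jR(u_{j+1},u_{j+5};u_{j+3})\equiv-s_j(C_{j+1}+C_{j+3}),\qquad B_{j+5},
\]
respectively. Define the jump across the cut by
\begin{equation}
Z_j=\bar P_j+s_{j+1}s_{j+2}P_j. \label{eq:Z}
\end{equation}
Eliminating $B_{j+5}$ by \eqref{eq:BX}, we obtain
\begin{equation}
Z_j\equiv-s_{j+2}B_j+s_{j+1}B_{j+4}+s_j(C_{j+1}+C_{j+3})-s_{j+1}s_{j+2}(C_j+C_{j+2}). \label{eq:Zformula}
\end{equation}
This formula continues $Z_j$, and hence $\bar P_j$, to all frames near the origin. In the sum $Z_{j+1}+s_{j+2}Z_j$, the terms in $C_{j+1}+C_{j+3}$ cancel. By \eqref{eq:BX}, the terms in $B$ reduce to $s_{j+1}C_j-s_{j+2}s_{j+1}s_{j+2}C_{j+4}$. Therefore
\begin{equation}
Z_{j+1}\equiv-s_{j+2}Z_j+Y_jP_j,\qquad Y_j=s_{j+2}s_{j+1}s_{j+2}-s_{j+1}. \label{eq:recursion}
\end{equation}
If $j$ has type $c$, then $Y_j$ is invertible on $H^c$ and zero on its orthogonal complement.

When no coordinate is real, we number the frame so that $u_0$ is the first lift with argument greater than $-\pi$. Then $u_0,\dots,u_5$ have arguments in $(-\pi,3\pi)$, and $u_2,u_3$ have arguments in $(0,2\pi)$. So $B_1,B_3,C_0,\dots,C_3$ are principal. Eliminating $B_0$ and $B_4$ from \eqref{eq:Zformula}, we get
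\begin{equation}
Z_0\equiv-Y_{-1}C_3+(\mbox{a combination of $B_1,B_3,C_0,C_1,C_2$}). \label{eq:Z0}
\end{equation}
Consequently, for $j\ge0$, the jump $Z_j$ is a combination of principal germs and of $P_0,\dots,P_{j-1}$, with constant matrix coefficients.

\subsection{Continuation along rays}

Choose $\theta_0\in(0,\pi/2)$ so that all nonzero numbers with argument in $\pi\mathbb{Z}+(-\theta_0,0)$ are ordinary for each coordinate. We call a lift \textit{admissible of age $m$} if its argument lies in $m\pi+(-\theta_0,0)$ with $m\in\mathbb{Z}_+$.

\begin{lemma} \label{le:rays}
Condition (P) holds for every admissible $c$, where $P$ is continued by increasing $|c|$. Relations \eqref{eq:Z}, \eqref{eq:recursion} and \eqref{eq:Z0} hold on the cuts of these fibers for $j\ge0$.
\end{lemma}
\begin{proof}
We use induction on the age. Fix $\arg c$, and write $c=u_j$ on the cut. The lifts $u_0,\dots,u_{j-1}$ are admissible and have smaller ages. Hence $Z_j$ is regular along the cut for every $|c|$.

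Suppose that (P) holds for $|c|<r^*$, and consider the fiber with $|c|=r^*$. The points $a=\ell_a$ and $b=\ell_b$ never meet the cut, because $c$ is not real. At a point of $\Sigma$ in $F_c$ off the cut, $P$ is regular by Lemma~\ref{le:transport}(i). A point of $\Sigma$ on the cut is a limit of points of $\Sigma$ in earlier fibers, all lying on one closed side of the cut. The branch on that bank is regular there, again by Lemma~\ref{le:transport}(i). By \eqref{eq:Z}, so is the branch on the other bank.

Thus (P) holds for $|c|=r^*$. Since a fiber contains finitely many points of $\Sigma$, it also holds for slightly larger $|c|$. Starting from Lemma~\ref{le:Psmall}, we obtain it on the whole ray. The relations persist by the identity theorem.
\end{proof}

\section{D-finiteness of the generating functions} \label{sec:main}

\subsection{The first singularity}

\begin{lemma} \label{le:seed}
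Assume $H^c\ne0$. Let $\delta$ be the variation around the line $c=-\ell_a-\ell_b$. Let $V$ be the span of the values of $\Pi_c\,\delta R(c,a;b)$, where $|z_a|<1$ and $|z_c|>1$. Then $V$ is nonzero and invariant under $\sigma_a$ and $\sigma_b$.
\end{lemma}
\begin{proof}
For $|z_a|,|z_b|<1$, $|z_c|>1$ and $\Im c>0$, put
\[
U_a=\Pi_cR(b,c;a),\qquad U_b=\Pi_cR(c,a;b),\qquad \Theta=U_a+U_b=\Pi_c(\hat\nu-R_c).
\]
The function $\Theta$ has no variation, so $\delta U_a=-\delta U_b$. By \eqref{eq:F1}, the span of the values of $\delta U_a$ is invariant under $\sigma_a$, and that of $\delta U_b$ under $\sigma_b$. This proves the invariance.

Suppose that $V=0$. Identity \eqref{eq:F2}, taken with $|z_c|<1$, expresses $R_c^\pm$ through principal germs of $R_a$ and $R_b$. Hence $\Theta$ is holomorphic in $(z_a,z_b)$ whenever $z_a,z_b\notin[0,\infty)$ and $c\notin[0,\ell_c]$. Let $\mathcal{E}$ be the span of the components of the four functions $\Theta(z_a^{\pm1},z_b^{\pm1})$.

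Work near $p=(\ell_a,\ell_b,-\ell_a-\ell_b)$. Modulo $\mathcal{E}$, the loops around $a=\ell_a$ and $b=\ell_b$ in a $c$-fiber send $U_b$ to $\sigma_aU_b$ and $\sigma_bU_b$. So $\mathcal{E}$ and the components of $U_b$ span a space of tame germs that is stable under both loops. This space has no variation around $c=p_c$. By Lemma~\ref{le:triple}(ii), the product of the two loops acts centrally on it, so the loops commute. Since the commutator of $\sigma_a$ and $\sigma_b$ is invertible on $H^c$, the components of $U_b$ lie in $\mathcal{E}$.

This relation extends to the convex regions $\{\Im c>0,\ \Im a>0\}$ and $\{\Im c>0,\ \Im b>0\}$. For each nonreal $a$, it continues $U_b$ holomorphically across the interval $-\ell_a-\ell_b\le c<0$. Thus $\Pi_cR_b^-$ is holomorphic in $z_c\in\mathbb{C}\setminus\{1\}$. The growth bound of Proposition~\ref{pr:principal} and the mean value inequality for its logarithm show that $z_c=1$ is at most a pole. Its Taylor coefficients tend to zero, so there is no pole, and the function is entire.

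Take an edge $\{o,o^b\}$ of an elbow contributing to $H^c$. With coordinates in the order $a,b,c$, put
\[
A_n(z_a)=\sum_{m\ge1}g(o\bullet(m,0,n))\,z_a^{m-1}.
\]
Pairing $\Pi_cR_b^-$ with the edge vector, we see that $n^{-1}\log|A_n(z_a)|\to-\infty$ for every nonreal $z_a$ with $|z_a|=1/2$. The $A_n$ are uniformly bounded on this circle. By subharmonicity and Fatou's lemma, $n^{-1}\log A_n(0)\to-\infty$. But the walk can move along this ray of $\mathbb{S}$, so $A_{n+1}(0)\ge t_0w_cA_n(0)>0$ for $n\ge1$. This is a contradiction.
\end{proof}

\subsection{Propagation of branch lines} \label{sec:propagation}

Let $x$ be real, with $x\notin[-\ell_a-\ell_b,\ell_c]$. We call $\{c=x\}$ a \textit{branch line} if $\Pi_c\,\delta P\ne0$ for some age. Here $\delta$ is the variation around the line, and $P$ is taken at admissible $c$ close to $x$, with $b$ fixed and nonreal. By (P), this does not depend on $b$ or on the branch. Every branch line is contained in $\Sigma$. Its \textit{first space} is the span of the values of $\Pi_c\,\delta P$, for the least age at which this function is nonzero.

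\begin{lemma} \label{le:invariant}
The first space of a branch line $\{c=x\}$ is invariant under $\sigma_a$ and $\sigma_b$.
\end{lemma}
\begin{proof}
Take an admissible $c$ of the least age, close to $x$. Remove from its fiber small discs around the points where the line meets other components of $\Sigma$. On the remaining region, $\delta$ commutes with continuation.

At a point of the cut in this region, write $c=u_j$. The map $\delta$ annihilates the principal germs by Proposition~\ref{pr:principal}. It annihilates the $P_i$ of types $a$ and $b$ by (P), and the $Y_iP_i$ of type $c$ with $i<j$ by minimality. So \eqref{eq:recursion} gives $\delta Z_j=0$, that is, $\delta\bar P_j=-s_{j+1}s_{j+2}\,\delta P_j$.

Hence $\Pi_c\,\delta P$ is continued according to a matrix representation of the fundamental group of the four-punctured fiber, obtained from (P) by gluing the banks with this constant matrix. The four punctures lie in different discs, so every loop can be moved into our region. Continuation preserves the span of the values, and by (P) the monodromy group contains $\sigma_a$ and $\sigma_b$.
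\end{proof}

We shall apply Lemma~\ref{le:triple} at the following points, written in the order $(a,b,c)$:
\[
p'=(x,0,-x)\ \mbox{ with } x\ge\ell_a+\ell_b,\qquad p''=(x,\ell_b,-x-\ell_b)\ \mbox{ with } x>\ell_a.
\]

\begin{lemma} \label{le:tame}
Near $p'$ and $p''$, the principal germs and the functions $P$ of admissible lifts are tame. Near $p''$, the principal germs and the functions $P$ of type $b$ branch only along $b=\ell_b$.
\end{lemma}
\begin{proof}
Assume first that we are not at $p'$ with $x=\ell_a+\ell_b$. By Proposition~\ref{pr:principal}, a principal germ is holomorphic on a whole small disc of a $b$-fiber. By (P), a function $P$ of type $b$ is regular on such a disc. By Lemma~\ref{le:transport}, these germs branch only along the line $b=\mathrm{const}$ through the point.

In the excluded case, we must also consider germs with $z_c$ close to $z_c^*$. The germ $R(c,a;b)$ is tame by Lemma~\ref{le:triple}(i), applied in a $c$-fiber. Then $R(b,c;a)$ is tame by \eqref{eq:F2}.

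For $P$ of type $a$ or $c$, use induction on the age, and apply Lemma~\ref{le:triple}(i) in its own fiber. By \eqref{eq:Z}, crossing the cut turns $P$ into a matrix multiple of the branch on the other side, plus a matrix multiple of $Z_j$. The first is regular by (P), and the second is tame by induction.
\end{proof}

\begin{lemma} \label{le:tip}
Let $V$ be the first space of a branch line $\{c=-x\}$ with $x>\ell_a+\ell_b$, or let $x=\ell_a+\ell_b$ and let $V$ be as in Lemma~\ref{le:seed}. If $\Pi_aV\ne0$, then $\{a=x\}$ is a branch line.
\end{lemma}
\begin{proof}
Consider a small disc around $b=0$ in the fiber $a=x-\ii\varepsilon$. The cut runs from its center to the left, and the line $c=-x$ meets the disc at $b=\ii\varepsilon$. On the upper bank, the indices $0,1,2$ have types $a,b,c$. Continue all germs from this bank toward $b=\ii\varepsilon$, keeping $\Im c>0$, and let $\delta$ be the variation there.

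By (P), $\delta P_i=0$ for the types $a$ and $b$. In the first case of the lemma, $\delta Z_0=0$. Let $J$ be the index of type $c$ that defines the first space. Then \eqref{eq:recursion} gives $\delta Z_i=0$ for $i\le J$, and $\delta Z_{J+1}=Y_J\,\delta P_J$. In the second case put $J=-1$. Among the germs in \eqref{eq:Z0}, only $C_3$ can branch at our point, so $\delta Z_0=-Y_{-1}\,\delta C_3$.

In both cases, the values of $\delta Z_{J+1}$ span $Y_JV=V$. Since $J+1$ has type $a$,
\begin{equation}
\Pi_a\,\delta\bar P_{J+1}=\Pi_a\,\delta Z_{J+1}\ne0. \label{eq:tip}
\end{equation}

Suppose that $\{a=x\}$ is not a branch line. The function $f=\Pi_aP_{J+1}$ is regular on the cut disc, and Lemma~\ref{le:triple}(ii) applies to it. Continue $f$ clockwise along the boundary to the lower bank, and then across the cut. By (P), the result is an invertible matrix times $\Pi_a\bar P_{J+1}$. By Lemma~\ref{le:triple}(ii), it is regular at $b=\ii\varepsilon$. This contradicts \eqref{eq:tip}.
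\end{proof}

\begin{lemma} \label{le:shift}
Let $V$ be the first space of a branch line $\{a=x\}$ with $x>\ell_a$. If $\Pi_cV\ne0$, then $\{c=-x-\ell_b\}$ is a branch line.
\end{lemma}
\begin{proof}
Consider a small disc around $b=\ell_b$ in the fiber $c=-x-\ell_b+\ii\varepsilon$. The cut passes below the center and above the point $b=\ell_b-\ii\varepsilon$, where $a=x$. Take as base point the point of the cut between these two, with the frame of the upper bank. The indices $0,1,2$ again have types $a,b,c$. Let $\delta$ be the variation around $a=x$. Let $\delta'$ be the same variation, taken after first continuing once around $b=\ell_b$.

By Lemma~\ref{le:tame}, both $\delta$ and $\delta'$ annihilate the principal germs and the $P_i$ of type $b$. For the other two types, (P) gives $\delta'P_i=S_i\,\delta P_i$. Here $S_i$ is a conjugate of $\sigma_b$ in the group generated by $\sigma_b,\sigma_c$ for type $a$, and in that generated by $\sigma_a,\sigma_b$ for type $c$. For type $c$,\ $\bar P_i$ is regular below the cut, so \eqref{eq:Z} gives $\delta P_i=\sigma_b\sigma_a\,\delta Z_i$.

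Let $J$ be the index of type $a$ that defines the first space. Induction with \eqref{eq:recursion} shows that $\delta Z_i=\delta'Z_i=0$ for $i\le J$. Put
\[
y=\Pi_a\,\delta P_J,\qquad \Omega=\sigma_b\sigma_c,\qquad \Lambda=-\sigma_bY_J=I-\Omega^2 .
\]
Two more steps of \eqref{eq:recursion} give $\delta Z_{J+2}=\sigma_a\sigma_b\Lambda y$ and $\delta'Z_{J+2}=\sigma_a\sigma_b\Lambda S_Jy$. Hence $\delta P_{J+2}=\Lambda y$ and
\begin{equation}
\delta'\bar P_{J+2}=\sigma_a\sigma_b(\Lambda S_J-S_{J+2}\Lambda)y. \label{eq:shift}
\end{equation}

Suppose that $\{c=-x-\ell_b\}$ is not a branch line. The function $\Pi_c\bar P_{J+2}$ is tame and is regular below the cut. Continuing it along the boundary therefore amounts to continuing it around $b=\ell_b$. By Lemma~\ref{le:triple}(ii), $\Pi_c\,\delta'\bar P_{J+2}=0$. Since the values of $y$ span $V$, \eqref{eq:shift} yields
\[
\Pi_cS'=S_{J+2}\Pi_c\quad\mbox{on }V,\qquad\mbox{where } S'=\Lambda S_J\Lambda^{-1}=-\Omega^2S_J.
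\]
The last equality follows from $S_J\Omega=\Omega^{-1}S_J$. As $\Pi_c$ commutes with $\sigma_b$, we get
\[
\Pi_c(S'\sigma_b)^3=(S_{J+2}\sigma_b)^3\,\Pi_c\quad\mbox{on }V.
\]
Now $S'\sigma_b$ is minus a power of $\Omega$, and $S_{J+2}\sigma_b$ is a power of $\sigma_a\sigma_b$. By \eqref{eq:order3}, the identity reads $-\Pi_c=\Pi_c$ on $V$. This contradicts $\Pi_cV\ne0$.
\end{proof}

\begin{theorem} \label{th:three}
Let $d=3$ and assume that $\calO$ does not split. Then Assumption~\ref{as:curve} fails. In particular, neither $\hat g$ at $t=t_0$ nor $\Phi$ is D-finite.
\end{theorem}
\begin{proof}
Suppose that the assumption holds. By Proposition~\ref{pr:sections}, some $H^c$ is nonzero, and Lemma~\ref{le:seed} gives a nonzero invariant space $V\subset H^c$. By Proposition~\ref{pr:coupling}, we may name the other two coordinates so that $\Pi_aV\ne0$. Lemma~\ref{le:tip} then gives a branch line $\{a=x\}$ with $x>\ell_a$.

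Given any such line, apply Lemma~\ref{le:invariant}, Proposition~\ref{pr:coupling} and Lemma~\ref{le:shift}. After exchanging $b$ and $c$ if necessary, we obtain the branch line $\{c=-x-\ell_b\}$, where $x+\ell_b>\ell_a+\ell_b$. Now apply Lemma~\ref{le:invariant}, Proposition~\ref{pr:coupling} and Lemma~\ref{le:tip}. They show that $\{a=x+\ell_b\}$ or $\{b=x+\ell_b\}$ is a branch line, and this line is of the kind we started from.

Each round increases $x$ by at least $\min_i\ell_i$. So $\Sigma$ contains infinitely many lines, which is impossible.
\end{proof}

For a walk without drift, $t_0=1$. In that case Theorem~\ref{th:three} applies to the occupation measure itself, without a variable for time.

\subsection{Classification in an arbitrary dimension}

The following two propositions are proved in the appendices.

\begin{proposition} \label{pr:reduction}
Let $\calO'$ be a connected component of a $(d-1)$-dimensional section of $\calO$. If $\Phi$ is D-finite for $\calO$ and $\nu$, then it is D-finite for $\calO'$ and some nonzero nonnegative measure $\nu'$ with finite support.
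\end{proposition}

\begin{proposition} \label{pr:elbow}
If $d=2$ and $\calO$ is an elbow, then $\Phi$ is D-finite.
\end{proposition}

\begin{theorem} \label{th:main}
For every $d\ge1$, every nonempty connected $\calO\subset\{-1,1\}^d$, all positive step probabilities $p_i^\pm$ and every initial law with finite support in $\mathbb{S}$, the generating function $\Phi(\bz;t)$ is D-finite if and only if $\calO$ splits.
\end{theorem}
\begin{proof}
If $\calO$ does not split, take the three-dimensional component given by Proposition~\ref{pr:sections}. If $\Phi$ were D-finite, repeated use of Proposition~\ref{pr:reduction} would make it D-finite for that component. This contradicts Theorem~\ref{th:three}.

If $\calO$ splits, we may assume by linearity that $\nu$ is a point mass. Then $\sum_{n,\bk} q_n(\bk)\bz^{\bk}t^n/n!$ is the product of the corresponding series for the factors. The generating function is rational for a line. It is D-finite for a half-line by reflection, and for an elbow by Proposition~\ref{pr:elbow}. Multiplying or dividing the coefficients by $n!$ is a Hadamard product, so (D1) completes the proof.
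\end{proof}

\subsection{Walks keeping $m$ coordinates positive: An example}

For $1\le m\le d$, let $\calO$ consist of the vertices with at least $m$ plus signs. Then $\tau$ is the first time at which fewer than $m$ coordinates are positive. In the language of ruin problems, $m=d$ describes the first ruin among $d$ reserves, and $m=1$ describes their simultaneous ruin.

If $m<d$, the set $\calO$ is not a subcube. For $d\ge3$ it has no elbow factor either, because it is invariant under all permutations of the coordinates. This gives the following result.

\begin{corollary}
For this stopping rule, $\Phi$ is D-finite if and only if $m=d$ or $d\le2$. In particular, the complete generating function of the simple random walk on $\mathbb{Z}^3$ avoiding an octant is not D-finite, for every starting point.
\end{corollary}

\section{Concluding remark} \label{sec:concluding}

Theorem~\ref{th:main} concerns the generating function that records the position. It does not decide the nature of one-variable specializations such as $\sum_nq_n(\bk)t^n$, nor whether the critical exponents are irrational. Walks with general skip-free steps and a background process, as in \cite{Ozawa}, are not covered either. Our proof uses the fact that the kernel equation is linear in the variables $v_i$, so that straight rays can be followed through any number of diffractions. For a general kernel, another family of paths with this property would be needed.

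\appendix

\section{Proof of Proposition \ref{pr:reduction}}

Assume that the section is $o_d=1$, and normalize $w_d=1$. Let $\mathbb{S}'\subset\mathbb{Z}^{d-1}$ be the domain of $\calO'$. While $k_d\ge1$, a surviving path cannot pass between the domains of different components of the section.

Call $n-k_d$ the \textit{excess} of a path of length $n$ ending at $\bk$. A step $\be_d$ leaves the excess unchanged, a step $-\be_d$ increases it by two, and any other step increases it by one. Let $m_0$ be the least excess of a surviving path from the support of $\nu$ to $\mathbb{S}'\times\{1,2,\dots\}$. A path with that excess takes only steps $\be_d$ once it is in this set. Hence, for $\bk'\in\mathbb{S}'$ and large $N$,
\[
\nu'(\bk')=q_{N+m_0}(\bk',N)
\]
does not depend on $N$. It defines a nonzero measure with finite support. Let $q'_r$ be the path weights in $\mathbb{S}'$ with initial measure $\nu'$.

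Fix $r\ge0$ and $\bk'\in\mathbb{S}'$. A path of excess $m_0+r$ has a bounded number of steps other than $\be_d$. Choose a height larger than this bound and than all starting heights, and cut the path when it first reaches that height. There are finitely many possible initial parts, and the rest of the path stays in $\mathbb{S}'\times\{1,2,\dots\}$.

If the rest contains $j$ steps other than $\be_d$, its steps $\be_d$ can be inserted freely. The number of ways is a polynomial in the final height $N$, with leading term $N^j/j!$. We have $j\le r$, with equality exactly when the initial part has excess $m_0$ and the rest contains no step $-\be_d$. Therefore
\[
\sum_{N\ge1}q_{N+m_0+r}(\bk',N)\,\xi^N=\frac{A_{r,\bk'}(\xi)}{(1-\xi)^{r+1}},
\]
where $A_{r,\bk'}$ is a polynomial and $A_{r,\bk'}(1)=q'_r(\bk')$.

By (D1), the generating function of the left-hand sides, with a variable $t$ marking $r$, is D-finite. Replace $t$ by $(1-\xi)t$, multiply by $1-\xi$, and put $\xi=1$. By (D1) and (D2), the generating function of $q'$ is D-finite. \qed

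\section{Proof of Proposition \ref{pr:elbow}}

This is the phenomenon found in \cite{BM}; see also \cite{Budd,EP}. We include a proof because we need all weights, all starting points and the variable $t$.

Let $\Pi$ be the projection of $H$ onto the plane spanned by the two edge vectors. The component of $(g(o\bullet\bk))_{o\in\calO}$ orthogonal to this plane vanishes on the axes. It is the Green function of a quadrant with a signed source, and so its generating function is D-finite by the reflection principle. It remains to show that $\Pi\hat g$ is algebraic.

Let $\gamma_i$ act on Laurent polynomials with values in the plane, by inverting $z_i$ and applying $\sigma_i$. These maps generate a finite group, and $(\gamma_1\gamma_2)^2=(\sigma_1\sigma_2)^2$ has no nonzero fixed vector. So no nonzero polynomial is negated by both maps. Taking orthogonal complements in a finite-dimensional invariant space, we can write $\Pi\hat\nu=A_1+A_2$ with $\gamma_iA_i=A_i$.

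Let $0<t<t_0$. The set $\{K=0,\ |z_1|,|z_2|<1\}$ is the $v_1$-plane with two disjoint segments removed. On it, \eqref{eq:FE} gives
\[
F:=\Pi R_1-A_1=A_2-\Pi R_2 .
\]
The first expression continues $F$ across the segment $|z_1|=1$ as $\sigma_1F$. The second continues it across $|z_2|=1$ as $\sigma_2F$. The function $F$ is bounded near the four endpoints. Since $g$ vanishes at the origin, $R_1^-$ has no constant term, and hence $F=-A_1+O(1)$ at infinity.

Thus $F$ is an equivariant meromorphic function, with prescribed polar parts, on the compact six-sheeted cover with monodromy group $\langle\sigma_1,\sigma_2\rangle$. It is the only such function, because the difference of two would be a constant vector of the plane fixed by $\sigma_1$ and $\sigma_2$. The branch points and the polar parts depend algebraically on $t$. So do the cover and, by uniqueness, the function $F$. Taking components in the eigenspaces of $\sigma_1$ and $\sigma_2$, we see that the $\Pi R_i^\pm$ are algebraic. By \eqref{eq:FE}, so is $\Pi\hat g$. \qed

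\end{document}
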